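\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GCBA}{\mathsf{GCBA}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sobolev-to-Lipschitz property via geodesic contraction]
{The Sobolev-to-Lipschitz property of GCBA spaces via geodesic contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo, Cavallucci and Ikonen proved that any two points of a length GCBA space
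are joined by almost shortest curves having zero length in a prescribed null set.
The Sobolev-to-Lipschitz property and the $(1,\infty)$-Poincar\'e inequality
follow. We give a short proof of their theorem that makes no distinction between
regular and singular points. It rests on one observation: since contraction along
geodesics is Lipschitz, a geodesic from a given point has zero length in the null
set once it has passed through a generic point.
\end{abstract}

\maketitle

\section{Introduction}

Upper curvature bounds in the sense of Alexandrov say little about the local
structure of a metric space unless further conditions are imposed. A rich theory,
due to Lytchak--Nagano \cite{LN}, is available for $\GCBA$ spaces: the separable,
locally compact spaces with curvature bounded from above in which local geodesics
can be prolonged. Such a space $(\X,\sfd)$ is the disjoint union of the sets
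$\X^k$, $k=0,1,2,\dots$, where $x\in\X^k$ if all small balls around $x$ have
Hausdorff dimension $k$. It carries the canonical measure
\[
  \mu:=\sum_{k\ge 0}\HH^k\llcorner\X^k .
\]

We are concerned with how efficiently curves can avoid $\mu$-null sets. Write
$\ell(\gamma\cap N)$ for the length that a curve $\gamma$ spends in a set $N$.
Following \cite{CCI}, we call $(\X,\sfd,\mu)$ an \emph{$\infty$-thick length
space} if
\begin{equation}\label{eq:thick}
  \sfd(x,y)=\inf\{\ell(\gamma):\gamma\text{ joins $x$ to $y$ and }
  \ell(\gamma\cap N)=0\}
\end{equation}
whenever $x,y\in\X$ and $\mu(N)=0$. The purpose of this note is to give a simpler
proof of the following result of Caputo--Cavallucci--Ikonen
\cite[Theorem 1.1]{CCI}.

\begin{theorem}\label{thm:main}
Every length $\GCBA$ space $(\X,\sfd)$, with its canonical measure $\mu$, is an
$\infty$-thick length space. Moreover:
\begin{itemize}
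  \item[(i)] each $u\in W^{1,\infty}(\X)$ has a Lipschitz representative
  $\tilde u$ with $\Lip(\tilde u)=\|g_u\|_{L^\infty(\mu)}$;
  \item[(ii)] the local $(1,\infty)$-Poincar\'e inequality \eqref{eq:PI} holds,
  with $C=2$ and $\lambda=1$.
\end{itemize}
\end{theorem}

The $(1,\infty)$-Poincar\'e inequality was introduced by
Durand-Cartagena--Jaramillo--Shanmugalingam \cite{DJS12}. For doubling measures,
they later characterized it by the existence of quasiconvex curves avoiding null
sets \cite[Theorem 3.1]{DJS16}. Garc\'ia-Bravo--Ikonen--Zhu \cite{GIZ} studied
these properties for infinitesimally doubling measures, and their results are used
in \cite{CCI} to obtain (i) and (ii) from \eqref{eq:thick}. This implication is
standard and takes a few lines, which we include.

The proof of \eqref{eq:thick} in \cite{CCI}, the only earlier one that we know,
has two stages. First, a geodesic is pushed off the singular set. This uses
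tangent cones, the density of regular points in spaces of directions, and the
stability of strained points and of dimension under Gromov--Hausdorff convergence.
Then the resulting curve is pushed off $N$ in almost isometric charts of the
regular set. None of these tools appears below. From the structure theory we take
only the statement that makes $\mu$ a locally finite measure of full support,
namely that $\HH^k$ is locally finite and positive on $\X^k$
(Theorem~\ref{thm:LN}). Strainers enter its proof in \cite{LN}, but the statement
says nothing about curves. For instance, it holds for every metric biLipschitz
equivalent to that of $\R^n$, while \eqref{eq:thick} can fail for such length
metrics, see \cite[Section 1.1]{CCI}.

\subsection{Strategy of the proof}

Let $x\in\X^k$ and let $c_\tau$ be the contraction by the factor $\tau$ along
geodesics towards $x$. Since $c_\tau$ is Lipschitz, it sends the part of $N$ near
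$x$ to an $\HH^k$-null set. By Fubini's theorem, almost every $p$ near $x$ misses
almost all of these null sets. It follows that \emph{every} prolongation of the
geodesic from $x$ to $p$ has zero length in $N$ beyond $p$
(Lemma~\ref{lem:generic}).

Now let $u$ be a Lipschitz function that is $1$-Lipschitz along geodesics of zero
length in $N$, and let $x$ be a typical point of an arbitrary geodesic $\gamma$.
If $p\to x$ tangentially to $\gamma$, the prolongations subconverge to a geodesic
tangent to $\gamma$, along which $u$ is $1$-Lipschitz. Hence
$|(u\circ\gamma)'|\le1$ almost everywhere. Applied to a distance in which length
inside $N$ counts twice, this gives almost shortest curves with arbitrarily little
length in $N$. An iteration removes what is left.

Several ingredients are borrowed. Combining geodesic contraction with Fubini's
theorem is familiar from the measure contraction property of Ohta \cite{Ohta} and
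Sturm \cite{Sturm}; see \cite[Appendix A]{LPQ} for the relation of that property
to conditions like \eqref{eq:thick}. There, the measure of a contracted set is
bounded from below, which controls a geodesic \emph{before} a generic point. Here
it is bounded from above, which controls the geodesic \emph{after} that point.
Passing to a geodesic with almost the same initial direction is an idea of
\cite{CCI}, and our compactness argument replaces the use made there of
\cite[Lemma 5.5]{LN}. Weighted length distances are standard test functions,
compare \cite{DJS16}. The final iteration is the usual filling of gaps, as in
\cite{EB} and in the proof of \cite[Theorem 3.1]{CCI}.

\section{Preliminaries}\label{sec:prelim}

Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$, and $|A|$ is
the Lebesgue measure of $A\subseteq\R$. A \emph{geodesic} is an isometric
embedding of a compact interval. A function $u$ is \emph{$1$-Lipschitz along} a
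geodesic $\gamma$ if $u\circ\gamma$ is $1$-Lipschitz. For a rectifiable curve
$\gamma$ and a Borel set $N$, we put
$\ell(\gamma\cap N):=\int_\gamma\chi_N\,ds$. If $\gamma$ is Lipschitz, with metric
speed $|\dot\gamma|$, this equals $\int\chi_N(\gamma(t))\,|\dot\gamma|(t)\,dt$.
Every $\mu$-null set lies in a Borel one, so it suffices to prove
\eqref{eq:thick} for Borel sets $N$.

\subsection{Analysis on metric spaces}

We use the conventions of \cite{CCI}; see \cite{HKST} for background. An
\emph{upper gradient} of $u\colon\X\to\R$ is a Borel function
$g\colon\X\to[0,\infty]$ such that $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever
$\gamma$ is a rectifiable curve from $x$ to $y$. The \emph{$\infty$-weak upper
gradients} of $u$ are the $L^\infty(\mu)$-limits of its essentially bounded upper
gradients, and $g_u$ is the $\mu$-a.e.\ smallest of them. The space
$W^{1,\infty}(\X)$ consists of the classes in $L^\infty(\mu)$ that contain a
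function with an $\infty$-weak upper gradient. The \emph{local
$(1,\infty)$-Poincar\'e inequality} with constants $C$ and $\lambda$ requires that
\begin{equation}\label{eq:PI}
  \frac1{\mu(B)}\int_B|u-u_B|\,d\mu
  \le Cr\,\|g\|_{L^\infty(\mu\llcorner B(x,\lambda r))}
\end{equation}
for each ball $B=B(x,r)$ of finite measure, each $u\colon\X\to\R$ integrable on
$B$ with mean $u_B$, and each upper gradient or $\infty$-weak upper gradient $g$
of $u$.

\subsection{A weighted distance}

For a length space $(\X,\sfd)$ and a Borel set $N\subseteq\X$, let
\[
  \sfd_N(x,y):=\inf\{\ell(\gamma)+\ell(\gamma\cap N):
  \gamma\text{ is a rectifiable curve from $x$ to $y$}\}.
\]
This is a distance, and $\sfd\le\sfd_N\le2\sfd$.

\subsection{\texorpdfstring{$\GCBA$}{GCBA} spaces}

A separable, locally compact metric space is $\GCBA$ if each point is the center
of a closed ball that is $\CAT(\kappa)$ for some $\kappa\in\R$, and each local
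geodesic extends, as a local geodesic, beyond its endpoints. We need two
elementary consequences of the definition, see \cite[Sections 3.1 and 4.1]{LN}.
For every $x\in\X$ and all sufficiently small $R>0$, the ball
$K=\overline B(x,R)$ is compact, any two of its points are joined by a unique
geodesic, and the following hold.
\begin{itemize}
  \item[(E)] Every geodesic $\eta\colon[0,s]\to\X$ with $\eta(0)=x$ and $0<s\le R$
  extends to a geodesic $[0,R]\to K$.
  \item[(C)] For $\tau\in[0,1]$ and $z\in K$, let $c_\tau(z)$ be the point at
  distance $\tau\,\sfd(x,z)$ from $x$ on the geodesic from $x$ to $z$. Then
  $c_\tau\colon K\to K$ is $2\tau$-Lipschitz.
\end{itemize}
We also need the result on which the definition of $\mu$ rests.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{LN}}]\label{thm:LN}
The sets $\X^k$, $k=0,1,2,\dots$, cover the $\GCBA$ space $\X$. If $x\in\X^k$,
then $0<\HH^k(B(x,r)\cap\X^k)<\infty$ for all sufficiently small $r>0$.
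\end{theorem}

Since Hausdorff dimension is monotone, the sets
$\X^{\le k}:=\X^0\cup\dots\cup\X^k$ are open; in particular, each $\X^k$ is Borel.
By separability, $\HH^j$ is $\sigma$-finite on $\X^j$, so $\HH^k(\X^j)=0$ for
$j<k$. Therefore
\begin{equation}\label{eq:measure}
  \HH^k\llcorner\X^{\le k}=\HH^k\llcorner\X^k\le\mu,
  \quad\text{and this measure is $\sigma$-finite.}
\end{equation}
We call $K=\overline B(x,R)$ an \emph{admissible ball} at $x\in\X^k$ if it has the
properties listed before Theorem~\ref{thm:LN} and $K\subseteq\X^{\le k}$. All
sufficiently small closed balls centered at $x$ are admissible.

\section{Proof of the main theorem}

Theorem~\ref{thm:main} follows from two propositions, which are proved in the
subsections below. The curvature bound and the measure play no role in the second.

\begin{proposition}\label{prop:lipschitz}
Let $(\X,\sfd)$ be a $\GCBA$ space, $N\subseteq\X$ a Borel set with $\mu(N)=0$,
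and $u\colon\X\to\R$ a Lipschitz function. If $u$ is $1$-Lipschitz along every
geodesic of zero length in $N$, then $u$ is $1$-Lipschitz along every geodesic.
\end{proposition}

\begin{proposition}\label{prop:gaps}
Let $(\X,\sfd)$ be a locally compact length space and $N\subseteq\X$ a Borel set
with $\sfd_N=\sfd$. If $x,y\in\X$ and $L>\sfd(x,y)$, then some curve $\gamma$ from
$x$ to $y$ satisfies $\ell(\gamma)\le L$ and $\ell(\gamma\cap N)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a Borel $\mu$-null set $N$ and $x\in\X$, and let $v:=\sfd_N(x,\cdot)$. Since
$|v(p)-v(q)|\le\sfd_N(p,q)$, the function $v$ is $2$-Lipschitz, and it is
$1$-Lipschitz along geodesics of zero length in $N$. By
Proposition~\ref{prop:lipschitz}, it is $1$-Lipschitz along all geodesics. Any
curve $\gamma$ from $x$ to a point $y$ has a finite subdivision whose consecutive
points are joined by geodesics, so $v(y)=v(y)-v(x)\le\ell(\gamma)$. As $\X$ is a
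length space, $\sfd_N=\sfd$. Now Proposition~\ref{prop:gaps} gives
\eqref{eq:thick}.

For (i) and (ii), let $g$ be an upper gradient of a function $u$, and let
$B=B(x,r)$ with $0<r\le\infty$. Suppose that
$\Lambda:=\|g\|_{L^\infty(\mu\llcorner B)}$ is finite, and apply \eqref{eq:thick}
to $N=\{z\in B:g(z)>\Lambda\}$. Curves from $x$ of length less than $r$ stay in
$B$, so the upper gradient inequality yields
\begin{equation}\label{eq:pointwise}
  |u(y)-u(x)|\le\|g\|_{L^\infty(\mu\llcorner B)}\,\sfd(x,y)
  \qquad\text{for all }y\in B.
\end{equation}
This passes to $L^\infty(\mu)$-limits in $g$, hence to $\infty$-weak upper
gradients. For $r<\infty$, it bounds the oscillation of $u$ on $B$ by
$2r\|g\|_{L^\infty(\mu\llcorner B)}$, which proves (ii). For (i), let $\tilde u$
be a representative that has an $\infty$-weak upper gradient. Then
\eqref{eq:pointwise} with $r=\infty$ and $g=g_u$ gives
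$\Lip(\tilde u)\le\|g_u\|_{L^\infty(\mu)}$. Equality holds because the constant
$\Lip(\tilde u)$ is an upper gradient of $\tilde u$.
\end{proof}

\subsection{Prolonging geodesics through generic points}

The next lemma supplies the geodesics on which we test the function $u$ of
Proposition~\ref{prop:lipschitz}.

\begin{lemma}\label{lem:generic}
Let $(\X,\sfd)$ be a $\GCBA$ space, $N\subseteq\X$ a Borel set with $\mu(N)=0$,
and $K=\overline B(x,R)$ an admissible ball at $x\in\X^k$. Then $\HH^k$-almost
every $p\in K$ has the following property: if $\eta\colon[0,R]\to K$ is a geodesic
with $\eta(0)=x$ and $\eta(s)=p$ for some $s>0$, then $\eta|_{[s,R]}$ has zero
length in $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:measure}, $\HH^k$ is $\sigma$-finite on $K$ and $\HH^k(N\cap K)=0$.
Consider
\[
  E:=\{(\tau,c_\tau(z)):\tau\in[0,1],\ z\in N\cap K\}\subseteq[0,1]\times K .
\]
As a continuous image of a Borel set, $E$ is analytic. It is therefore measurable
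for the completed product of Lebesgue measure and $\HH^k\llcorner K$
\cite[Theorem 21.10]{Kechris}. For each $\tau$, the slice $c_\tau(N\cap K)$ is
$\HH^k$-null, because $c_\tau$ is Lipschitz. By Fubini's theorem, the set
$E_p:=\{\tau:(\tau,p)\in E\}$ is Lebesgue null for $\HH^k$-almost every $p\in K$.

Take such a $p$, and let $\eta$ and $s$ be as in the statement. If $t\in[s,R]$ and
$\eta(t)\in N$, then $p=c_{s/t}(\eta(t))$, so $s/t\in E_p$. Since $t\mapsto s/t$
is a diffeomorphism of $(0,\infty)$, these $t$ form a null set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
Let $\gamma$ be a geodesic. Since $u\circ\gamma$ is Lipschitz, it suffices to show
that $|(u\circ\gamma)'|\le1$ almost everywhere. The sets $T_k:=\gamma^{-1}(\X^k)$
cover the domain of $\gamma$, and any subset of $\R$ has at most countably many
points that are isolated from the right. So we only need to consider a point of
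differentiability that belongs to some $T_k$ and is the limit of a strictly
decreasing sequence $t_j\in T_k$. After a translation, this point is $0$. Let
$K=\overline B(x,R)$ be an admissible ball at $x:=\gamma(0)\in\X^k$. We may assume
that $0<t_j<\min\{1,R/2\}$ for all $j$.

The ball $B(\gamma(t_j),t_j^2)$ lies in $K\setminus\{x\}$. Its center is in
$\X^k$, so it has positive $\HH^k$-measure by Theorem~\ref{thm:LN}. Hence it
contains a point $p_j$ with the property in Lemma~\ref{lem:generic}. Put
$s_j:=\sfd(x,p_j)$. By (E), there is a geodesic $\eta_j\colon[0,R]\to K$ with
$\eta_j(0)=x$ and $\eta_j(s_j)=p_j$. Since $|s_j-t_j|\le t_j^2$, we have
\begin{equation}\label{eq:close1}
  \sfd(\gamma(t_j),\eta_j(t_j))\le\sfd(\gamma(t_j),p_j)+|s_j-t_j|\le2t_j^2 .
\end{equation}
After passing to a subsequence, $\eta_j(R)$ converges to some $z\in K$ with
$\sfd(x,z)=R$. Let $\eta\colon[0,R]\to K$ be the geodesic from $x$ to $z$. By (C)
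with $\tau=t/R$,
\begin{equation}\label{eq:close2}
  \sfd(\eta_j(t),\eta(t))\le\varepsilon_jt\quad\text{for all }t\in[0,R],
  \qquad\text{where }\varepsilon_j:=\tfrac2R\,\sfd(\eta_j(R),z)\to0 .
\end{equation}

The geodesic $\eta_j|_{[s_j,R]}$ has zero length in $N$, so $u$ is $1$-Lipschitz
along it. Since $s_j\to0$, $\eta_j\to\eta$ and $u$ is continuous, $u$ is
$1$-Lipschitz along all of $\eta$. Together with \eqref{eq:close1} and
\eqref{eq:close2}, this gives
\[
  |u(\gamma(t_j))-u(x)|
  \le|u(\eta(t_j))-u(x)|+\Lip(u)\,\sfd(\gamma(t_j),\eta(t_j))
  \le t_j+\Lip(u)\,(2t_j+\varepsilon_j)\,t_j .
\]
Dividing by $t_j$ and letting $j\to\infty$, we get $|(u\circ\gamma)'(0)|\le1$.
\end{proof}

\subsection{Filling the gaps}

It remains to pass from small length in $N$ to zero length in $N$.

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
Fix numbers $\sfd(x,y)<L_0<L_1<\dots<L$ and an $L_0$-Lipschitz curve
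$\gamma_0\colon[0,1]\to\X$ from $x$ to $y$. Choose an integer $m$ so large that
the closed $(L/m)$-neighborhood $Z$ of its image is compact, and let
$O_0:=[0,1]\setminus\{0,\frac1m,\frac2m,\dots,1\}$. We construct $L_n$-Lipschitz
curves $\gamma_n\colon[0,1]\to\X$ and open sets $O_0\supseteq O_1\supseteq\cdots$
with $|O_n|\le2^{-n}$.

Given $\gamma_n$ and $O_n$, set $\gamma_{n+1}:=\gamma_n$ outside $O_n$. Let
$I=(a,b)$ be a component of $O_n$, and put $p:=\gamma_n(a)$ and $q:=\gamma_n(b)$.
If $p=q$, set $\gamma_{n+1}:=p$ on $I$ and $V_I:=\emptyset$. Otherwise
$0<\sfd_N(p,q)=\sfd(p,q)\le L_n|I|$, so there is a constant-speed curve
$\theta\colon[a,b]\to\X$ from $p$ to $q$ with
\[
  \ell(\theta)+\ell(\theta\cap N)
  <\min\bigl\{L_{n+1}|I|,\ \tfrac32\,\sfd(p,q)\bigr\}.
\]
Then $\theta$ is $L_{n+1}$-Lipschitz. Also $\ell(\theta\cap N)<\ell(\theta)/2$,
which means that $|\theta^{-1}(N)|<|I|/2$. Set $\gamma_{n+1}:=\theta$ on $I$, and
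choose an open set $V_I$ with $I\cap\theta^{-1}(N)\subseteq V_I\subseteq I$ and
$|V_I|\le|I|/2$. Finally, let $O_{n+1}:=\bigcup_IV_I$. The map $\gamma_{n+1}$ is
$L_{n+1}$-Lipschitz on $[0,1]\setminus O_n$ and on the closure of each $I$, hence
on $[0,1]$. This completes the construction.

All the curves $\gamma_n$ agree with $\gamma_0$ at the multiples of $1/m$, so they
lie in $Z$. Every $t\in[0,1]$ is within $2^{-n}$ of $[0,1]\setminus O_n$, so
$\sfd(\gamma_n(t),\gamma_{n+1}(t))\le2L\,2^{-n}$. Thus $(\gamma_n)$ converges to
an $L$-Lipschitz curve $\gamma$ from $x$ to $y$, and $\gamma=\gamma_n$ outside
$O_n$ for every $n$.

Almost every $t\in[0,1]$ belongs to $O_n\setminus O_{n+1}$ for some $n$, that is,
to $I\setminus V_I$ for a component $I$ of $O_n$. In the case $p=q$, the curve
$\gamma$ is constant on $I$, so $|\dot\gamma|(t)=0$. In the other case,
$\gamma(t)=\theta(t)\notin N$. Hence
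$\ell(\gamma\cap N)=\int_0^1\chi_N(\gamma(t))\,|\dot\gamma|(t)\,dt=0$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:thick} used Theorem~\ref{thm:LN} only to know that the sets
$\X^k$ cover $\X$ and that $\HH^k$ is $\sigma$-finite and locally positive on
$\X^k$. According to the recent preprint \cite[Theorems 1.1--1.3]{FG} of
Fujioka--Gu, this remains true when the local $\CAT(\kappa)$ condition is replaced
by local Busemann convexity. Properties (E) and (C) hold in that setting too
\cite[Sections 2.2 and 2.3]{FG}. Given their results, the same proof therefore
yields \eqref{eq:thick} for separable, locally compact, locally geodesically
complete, locally Busemann convex length spaces, with $\mu$ defined by the same
formula.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CCI}
E.~Caputo, N.~Cavallucci and T.~Ikonen,
\emph{Sobolev-to-Lipschitz property of geodesically complete spaces with curvature
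bounded from above}, arXiv:2606.24374 (2026).

\bibitem{DJS12}
E.~Durand-Cartagena, J.~A.~Jaramillo and N.~Shanmugalingam,
\emph{The $\infty$-Poincar\'e inequality in metric measure spaces},
Michigan Math. J. \textbf{61} (2012), 63--85.

\bibitem{DJS16}
E.~Durand-Cartagena, J.~A.~Jaramillo and N.~Shanmugalingam,
\emph{Geometric characterizations of $p$-Poincar\'e inequalities in the metric
setting}, Publ. Mat. \textbf{60} (2016), 81--111.

\bibitem{EB}
S.~Eriksson-Bique,
\emph{Characterizing spaces satisfying Poincar\'e inequalities and applications to
differentiability}, Geom. Funct. Anal. \textbf{29} (2019), 119--189;
arXiv:1607.07428.

\bibitem{FG}
T.~Fujioka and S.~Gu,
\emph{Geodesically complete Busemann spaces of nonpositive curvature},
arXiv:2612.16269 (2026).

\bibitem{GIZ}
M.~Garc\'ia-Bravo, T.~Ikonen and Z.~Zhu,
\emph{On infinity thick quasiconvexity and applications},
arXiv:2509.01194 (2025).

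\bibitem{HKST}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson,
\emph{Sobolev spaces on metric measure spaces},
Cambridge University Press, 2015.

\bibitem{Kechris}
A.~S.~Kechris,
\emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LPQ}
Z.~Li, E.~Pasqualetto and X.~Qian,
\emph{Lipschitz volume rigidity for non-collapsed RCD spaces with boundary},
arXiv:2610.39493 (2026).

\bibitem{LN}
A.~Lytchak and K.~Nagano,
\emph{Geodesically complete spaces with an upper curvature bound},
Geom. Funct. Anal. \textbf{29} (2019), 295--342; arXiv:1804.05189.

\bibitem{Ohta}
S.~Ohta,
\emph{On the measure contraction property of metric measure spaces},
Comment. Math. Helv. \textbf{82} (2007), 805--828.

\bibitem{Sturm}
K.-T.~Sturm,
\emph{On the geometry of metric measure spaces. II},
Acta Math. \textbf{196} (2006), 133--177.

\end{thebibliography}

\end{document}
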